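\documentclass[aps,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\def\no{\noindent}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\wind{{\rm wind}}
\def\db{\bar\partial}

\begin{document}

\title{Absence of the diffusion pole at the spectral node of a 2D electron gas with a random gap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study continuum 2D Dirac fermions with a random gap at the spectral node, without any approximation.
For every bounded gap profile we prove that the Green's function stays bounded off the diagonal when the broadening is removed.
This excludes a divergent density of states at the node. For a gap made of bounded independent random variables we prove that
the density of states at the node vanishes, and with it the residue of the diffusion pole. The result holds for any disorder
strength and any average gap, including the transition between the two gapped phases. The diffusive mode which the ladder sum
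yields at the node is therefore absent in the full theory, and strong disorder does not create a thermal metal.
The proof combines the argument principle for pseudo-analytic functions with a theorem of planar percolation.
\end{abstract}
\pacs{05.60.Gg, 72.15.Rn, 73.20.Fz}

\maketitle

\section{Introduction}

Diffusion in a disordered system appears as a pole $\eta/(\delta+Dq^2)$ of the average two-particle Green's function, where
$\delta$ is the broadening, $\eta$ the scattering rate and $D$ the diffusion coefficient. For two-band Hamiltonians such poles
were classified by Ziegler and Sinner within the weak-localization approach (WLA) \cite{zs}. For a random gap they found one
diffusive mode at the node. It comes from the ladder diagrams and was identified with the massless mode of a spontaneously broken
chiral symmetry \cite{ziegler98,ziegler09}. This finding relies on the nonzero $\eta$ of the self-consistent Born approximation
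(SCBA), that is, on a nonzero density of states (DOS) at the node.

Whether the exact DOS is nonzero there is an old question (for a review of disordered Dirac fermions see Ref. \cite{review}).
A weak random gap is marginally irrelevant in the perturbative renormalization group, which points to a vanishing DOS
\cite{dotsenko,ludwig94}. Bocquet, Serban and Zirnbauer argued that a single Dirac species without vortices has no metallic phase,
and that the rigorous positive lower bound known for a lattice version belongs to another symmetry class \cite{bsz}.
This view is supported by an argument for random-bond Ising models \cite{read00} and by numerical results for the continuum
Dirac equation \cite{bardarson10}. On the other hand, lattice fermions with a random gap become metallic at strong disorder
\cite{medvedyeva10}, and higher orders of the renormalization group for the continuum theory produce a fixed point at finite
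disorder \cite{pan21}. The latter has been interpreted as the onset of a symmetry-broken thermal metal with a nonzero DOS
\cite{pan21,usoltcev26}. We know of no proof which decides the question for the continuum Hamiltonian.

Here we decide it for bounded disorder of arbitrary strength. First we derive a bound on the Green's function that holds for
every gap profile. Then we show that a broken symmetry would require an infinite domain wall of positive density, and that
independent disorder cannot produce such a wall. Several ingredients are borrowed. At the node the Dirac equation is an equation
for pseudo-analytic functions \cite{vekua}. The primitive of the square of a solution and its maximum principle come from the
theory of the Ising model \cite{smirnov10,park21,cim21}. Gontier and Van Den Bosch recently used this primitive to exclude
square-integrable zero modes for a variable gap \cite{gontier26}. The counting argument of Sect. \ref{sect:monotone} adapts the idea of
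Lanford and Ruelle that a state of maximal entropy tolerates local changes \cite{lanford69}, and the final step is a theorem of
Gandolfi, Keane and Russo \cite{gkr}.

Sect. \ref{sect:model} contains the model and the two results. The bound on the Green's function is derived in
Sect. \ref{sect:bound}. In Sect. \ref{sect:wall} we construct the domain wall from a broken symmetry, and in
Sect. \ref{sect:nowall} we rule it out. The consequences for the diffusion coefficient and the conductivity follow in
Sect. \ref{sect:transport}, and the scope of the results is discussed in Sect. \ref{sect:discussion}.

\section{Model: Hamiltonian, Green's functions and real structure}
\label{sect:model}

Points of the plane are written as complex numbers $x=x_1+ix_2$. We denote by $B_R(x)$ the open disk of radius $R$ around $x$,
with $B_R=B_R(0)$, and by $Q_j$ the closed unit square centered at $j\in\mathbb{Z}^2$. The Hamiltonian on the infinite plane is
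\beq
H=-i\sigma_1\partial_1-i\sigma_2\partial_2+m(x)\sigma_3 \ , \qquad |m(x)|\le M \ ,
\label{ham}
\eeq
with a real measurable function $m$. By an {\it independent random gap} we mean
\beq
m(x)=m_0+\sum_{j\in\mathbb{Z}^2}v_j\,u(x-j) \ .
\label{gap}
\eeq
Here $u\ge0$ is bounded, compactly supported and even in $x_1$ and in $x_2$. The $v_j\in[-V,V]$ are independent with a common,
otherwise arbitrary distribution, and $|m_0|\le V$. The constant $V$ can be arbitrarily large, and $M$ is the resulting bound on $|m|$.
An example is a gap which takes independent constant values on the squares $Q_j$.

At the node the Green's function is $G=(H+i\delta)^{-1}$. With $|G|^2={\rm Tr}_2\,GG^\dagger$ for $2\times2$ matrices, the average
two-particle Green's function and the residue of its pole at $q=0$ are
\beq
\Pi_\delta(r)=\int_{Q_0}\langle|G(x+r,x)|^2\rangle\, d^2x \ , \qquad
\rho_\delta=\delta\int_{|r|>1/M}\Pi_\delta(r)\,d^2r \ .
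\label{residue}
\eeq
The restriction $|r|>1/M$ removes the ultraviolet logarithm of the Dirac spectrum. Apart from this cutoff, $\rho_\delta/\pi$ is the
DOS with Lorentzian broadening. Finally, $N(E)$ is the average number of states per unit area with energy in $[-E,E]$.
We shall prove the following two statements.

\medskip
\no{\it (I) Arbitrary gap profile: There is a numerical constant $C$ such that for every $m$ with $|m|\le M$ and all $0<\delta\le M$}
\beq
|G(y,x)|\le C\left(M+\frac{1}{|y-x|}\right) , \qquad
\delta\int_{|y-x|>1/M}|G(y,x)|^2d^2y\le CM \ .
\label{result1}
\eeq
{\it The local number of states per unit area with energy in $[-\delta,\delta]$ is at most $CM\delta$.}

\medskip
\no{\it (II) Independent random gap: For every $u$ and $V$}
\beq
\lim_{\delta\to0}\rho_\delta=0 \ , \qquad \lim_{E\to0}\frac{N(E)}{E}=0 \ ,
\label{result2}
\eeq
{\it and the kernel of $(H+i\delta)^{-1}-(H-i\delta)^{-1}$ tends to zero in the mean, locally uniformly for $x\ne y$.
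The convergence is uniform in $m_0$ and in the distribution of the $v_j$.}

\subsection{Real structure and stream functions}

Let $\partial=(\partial_1-i\partial_2)/2$ and $\db=(\partial_1+i\partial_2)/2$. Because of the particle-hole symmetry, $iH$
preserves spinors of the form $(f,f^*)$. It acts on them as
\[
Af=2\partial f^*+imf \ .
\]
With $\mathbb{C}$ regarded as $\mathbb{R}^2$, this is a real antisymmetric operator, which differs from $iH$ by a constant unitary
change of basis. We work with the real Green's functions $G^\pm=(A\pm\delta)^{-1}$, such that $G$ corresponds to $iG^-$. They satisfy
\beq
G^-(y,x)=-G^+(x,y)^T \ , \qquad K:=G^+-G^-=2\delta\,(G^+)^TG^+=\frac{2\delta}{H^2+\delta^2}\ge0 \ .
\label{ward}
\eeq
The equation $(A\pm\delta)g=\tau$ with a source $\tau$ reads
\beq
2\db g=(im\mp\delta)\,g^*+\tau^* \ .
\label{vekua}
\eeq
From $d\,\im(w\,dz)=2\re(\db w)\,d^2z$ we get the continuity equation
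\beq
d\,\im(g^2dz)=2\left[\mp\delta|g|^2+\re(g\tau^*)\right]d^2z \ .
\label{continuity}
\eeq
If $f$ and $g$ solve Eq. (\ref{vekua}) without source, with the upper and the lower sign respectively, then
$\db(fg)=im\,\re(f^*g)-i\delta\,\im(f^*g)$ is imaginary. Hence there is locally a real {\it stream function} $\phi_{fg}$ with
\beq
d\phi_{fg}=\im(fg\,dz) \ , \qquad |\nabla\phi_{fg}|=|fg| \ , \qquad
|\Delta\phi_{fg}|\le2\sqrt{m^2+\delta^2}\,|\nabla\phi_{fg}| \ .
\label{stream}
\eeq

A {\it zero mode} is a solution of $Af=0$ on the whole plane, with no condition at infinity. Its stream function
$\phi=\phi_{ff}$ obeys the closed equation (cf. Refs. \cite{park21,cim21})
\beq
\Delta\phi=2m|\nabla\phi| \ .
\label{front}
\eeq
Conversely, if $\phi$ solves Eq. (\ref{front}) on the plane and $\nabla\phi\ne0$ everywhere, then $f=\pm\sqrt{2i\partial\phi}$ is a
zero mode. For the ratio $W=g/f$ of two solutions at $\delta=0$ we have $2\db W=im(f^*/f)(W^*-W)$, which gives
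\beq
|\db W|\le M|\im W| \ .
\label{ratio}
\eeq

\subsection{Analytic tools}
\label{sect:tools}

Three groups of standard facts will be used. All equations hold almost everywhere, for functions in $W^{1,p}_{\rm loc}$
(first order) or $W^{2,p}_{\rm loc}$ (second order) with $p>2$.

{\it Similarity principle} \cite{vekua}: If $|\db w|\le b|w|$ in a domain inside a disk of radius $R$, then $w=e^sw_0$, where
$w_0$ is holomorphic and $s$ is continuous with $|s|\le2bR$. Unless $w\equiv0$, its zeros are therefore isolated, have positive
multiplicity and survive small continuous perturbations of $w$. They are counted by the argument principle.

{\it Elliptic estimates} \cite{vekua,gt}: For a source-free solution of Eq. (\ref{vekua}), the $L^2$ norm on a disk controls the
H\"older norm on a smaller disk. If $|\Delta\phi|\le b|\nabla\phi|$, then $\phi$ solves a linear elliptic equation with bounded drift.
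Its oscillation controls its derivatives in the interior, and the maximum principle and Harnack's inequality apply.
The maximum principle for a difference shows that sub- and supersolutions of Eq. (\ref{front}) can be compared.

{\it Kernels at fixed $\delta>0$}: A finite iteration of the Dyson equation around $m=0$ gives, for $\xi\in\mathbb{C}$ and $|z-x|\le4/M$,
\beq
G^\pm(z,x)\xi=\frac{\xi^*}{2\pi(z-x)}+O(1+|\log|z-x||) \ .
\label{pole}
\eeq
At large distances the kernels decay exponentially \cite{combes73}. The constants in these two statements are uniform in $x$,
but they depend on $\delta$.

\section{Bounds on the Green's function}
\label{sect:bound}

In this Section we prove (I). By rescaling lengths we may assume $M=1$ and $0<\delta\le1$. The letter $C$ stands for numerical constants.

\subsection{Winding numbers}

Let $B$ be a disk and $\nu$ a finite complex measure with compact support in $B$. We write $\wind(g)$ for the winding number
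of $g$ along $\partial B$, assuming that $g$ has no zero there. We claim that for either sign, all $\xi\in\mathbb{C}$ and all
$x$ outside the closed disk
\beq
\wind(G^\pm\nu)\le-1 \ , \qquad \wind\big(G^\pm\nu+G^\pm(\cdot,x)\xi\big)\le0 \ .
\label{winding}
\eeq

To see this, multiply $G^\pm\nu$ by a smooth real cutoff which vanishes near the support of $\nu$ and equals 1 outside a compact
subset of $B$. The product $g$ is the unique $L^2$ solution of Eq. (\ref{vekua}) for a bounded source $\tau$ with compact support in $B$.
For large $L$, let $g_L$ solve the same equation with $im\mp\delta$ replaced by zero outside $B_L$, and with $g_L(\infty)=0$.
Applying the Cauchy transform turns this problem into a Fredholm equation on $B_L$. A nontrivial solution is holomorphic outside
$B_L$ and vanishes at infinity, so it has negative winding on large circles. For $\tau=0$ this contradicts the argument principle.
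Hence $g_L$ exists for every $\tau$.

Since $g_L=O(1/z)$, integration of Eq. (\ref{continuity}) over the plane gives $\delta\int_{B_L}|g_L|^2=\pm\re\int g_L\tau^*$, and thus
$\|g_L\|_{L^2(B_L)}\le\|\tau\|_2/\delta$. By the elliptic estimates and the uniqueness of $g$, it follows that $g_L\to g$ locally uniformly.
Zeros outside $B$ can only increase the winding number with the radius. Therefore $\wind(g_L)\le-1$, which proves the first
inequality. For the second we apply the first to a larger disk that contains $x$, and use that the pole (\ref{pole}) contributes $-1$.

In particular, $G^\pm(\cdot,x)\xi$ has no zeros for $\xi\ne0$, because its winding number on a large circle is the number of
enclosed zeros minus one.

\subsection{Product of the retarded and the advanced Green's function}

We fix $|\xi|=1$, move the origin to $x$ and write $g^\pm=G^\pm(\cdot,0)\xi$. Owing to the exponential decay, the stream function
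$k=\phi_{g^+g^-}$ is single-valued for $z\ne0$ and has a limit $k_\infty$ at infinity. It has no critical points. It has no closed
level curves either. Indeed, on such a curve $g^+g^-dz$ would be real and nonzero, so $g^+g^-$ would have winding number $-1$.
But along a simple closed curve its winding number is $0$ or $-2$.

Let $I$ be the range of $k$ on the unit circle. For $t\notin I\cup\{k_\infty\}$ the set $\{|z|\ge1,\ k=t\}$ is a compact
one-dimensional manifold without boundary, and hence empty. The range of $k$ on $|z|\ge1$ is connected, so it equals $I$.
Together with the gradient estimate this yields
\beq
\sup_{|z|\ge2}|g^+g^-|\le C\,\mathop{\rm osc}_{|z|\ge1}k\le C\max_{|z|=1}|g^+g^-| \ .
\label{exterior}
\eeq

To bound the right-hand side we apply the similarity principle to the zero-free functions
\beq
F^\pm(z)=2\pi z\,g^\pm(z)/\xi^*=e^{s^\pm(z)+\chi^\pm(z)} \qquad (|z|<4) \ .
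\label{factor}
\eeq
Here $\chi^\pm$ is holomorphic, $s^\pm(0)=\chi^\pm(0)=0$ and $|s^\pm|\le16$. Let $\alpha(r)$ be the maximum of $\re(\chi^++\chi^-)$ on $|z|=r$.
Then Eq. (\ref{exterior}) implies $\alpha(3)\le\alpha(1)+C$. Harnack's inequality for the nonnegative harmonic function
$\alpha(3)-\re(\chi^++\chi^-)$ on $B_3$ implies $\alpha(1)\le\alpha(3)/2$. Thus $\alpha(1)\le C$, and we obtain
\beq
\mathop{\rm osc}_{|z|\ge1}\phi_{g^+g^-}\le C \ , \qquad |g^+g^-|\le C \ \ {\rm for}\ |z|\ge2 \ .
\label{product}
\eeq

\subsection{Individual Green's functions}

It remains to exclude that one factor in Eq. (\ref{product}) is large and the other small. Let $X=1+\sup\log|F^\pm|$, where the
supremum runs over both signs, all source points $x$, all $|\xi|=1$ and $|z-x|\le4$. By Eq. (\ref{pole}) we have $1\le X<\infty$.
The Borel--Carath\'eodory inequality gives $|\chi^\pm(z)|\le CX|z|$ for $|z|\le1$. Hence $|g^\pm|\le C/|z|$ for $|z|\le1/X$.
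The integrated continuity equation reads
\beq
2\delta\int_{|z|>r}|g^\pm|^2d^2z=\pm\oint_{|z|=r}\im\big[(g^\pm)^2dz\big] \ .
\label{flux}
\eeq
With $r=1/X$ it shows that $\delta\int_{|z-x|>1/X}|G^\pm(z,x)|^2d^2z\le CX$ for every $x$.

Now take $|y-x|\ge4$ and use Eq. (\ref{ward}) in the form
\beq
K(y,x)=2\delta\int G^+(z,y)^TG^+(z,x)\,d^2z \ .
\label{kint}
\eeq
By the Cauchy--Schwarz inequality, the region outside $B_{1/X}(x)$ and $B_{1/X}(y)$ contributes at most $CX$. On $B_{1/X}(x)$ the
integral of $|G^+(z,x)|$ is at most $C$, while the elliptic estimate on $B_2(x)$ gives $|G^+(z,y)|\le C\sqrt{X/\delta}$.
This disk therefore contributes at most $C\sqrt{\delta X}\le CX$, and so does the other one.

Thus $|g^+-g^-|\le CX$ for $|z|\ge4$. By Eq. (\ref{product}) the smaller of $|g^+|$ and $|g^-|$ is bounded by $C$, so that
$|g^\pm|\le CX$ there. The maximum principle for $e^{\chi^\pm}$ in Eq. (\ref{factor}) then gives $|F^\pm|\le CX$ on all of $B_4$.
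This means
\[
e^{X-1}\le CX \ ,
\]
and so $X$ is bounded by a numerical constant. Both inequalities in Eq. (\ref{result1}) follow, for $G^+$ as well as for $G^-$.
Inserting them into Eq. (\ref{kint}), we also get for all $x\ne y$
\beq
|K(y,x)|\le C\left(1+\delta\log_+\frac{1}{|y-x|}\right) .
\label{kbound}
\eeq
According to Eq. (\ref{ward}), the spectral projection of $H$ onto $[-\delta,\delta]$ is bounded by the operator $\delta^2K^2$.
Its trace per unit area at $x$ is thus at most $\delta^2\int|K(y,x)|^2d^2y\le C\delta$. This completes the proof of (I).

For a random gap we record two further bounds, with $M$ restored:
\beq
N(\delta)\le4\delta\rho_\delta+C\delta^2 \ , \qquad
\rho_\delta\le C\Big\langle\max_{x\in Q_0,\ |y-x|=1/M}|K(y,x)|\Big\rangle \ .
\label{reduction}
\eeq
The first follows from $|K|^2\le2|G^+|^2+2|G^-|^2$ and Eq. (\ref{kbound}), since $G^+$ and $G^-$ give the same $\rho_\delta$ by
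transposition and translation invariance. For the second we use $\oint\im(g^+g^-dz)=0$ to write the right-hand side of
Eq. (\ref{flux}) as $\oint\im[g^\pm(g^+-g^-)dz]$. Consequently, (II) is proved once we know that $K\to0$.

\section{Broken symmetry and infinite domain walls}
\label{sect:wall}

From now on constants may depend on $M$. Random functions are called {\it stationary} if their joint distribution with $v=(v_j)$ is
invariant under lattice translations. A {\it front} is a stationary solution $\phi$ of Eq. (\ref{front}) on the plane with
$\inf\phi=0$ and $\sup\phi=1$. It describes a domain wall of positive density which carries one unit of current.
In this Section we show that a front exists if (II) fails.

Suppose then that $\langle\max|K|\rangle$, taken over some compact set off the diagonal, stays away from zero along a sequence
$\delta\to0$. The value of $m_0$ and the distribution of the $v_j$ may vary along the sequence. By (I) and the elliptic estimates,
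the kernels $G^\pm$ are locally bounded and equicontinuous off the diagonal. Hence the joint distribution of $(m_0,v,G^+,G^-)$
converges along a subsequence. The limit is stationary, its gap is again of the form (\ref{gap}), and $K\not\equiv0$ has positive
probability. We condition on this translation-invariant event. By ergodicity this does not change the distribution of $v$.

For the rest of this Section, $G^\pm$ and $K=G^+-G^-$ denote the limits. They satisfy $AG^\pm\nu=\nu$, and they inherit the pointwise bound in
Eq. (\ref{result1}) as well as Eqs. (\ref{winding}) and (\ref{product}). By Eqs. (\ref{ward}) and (\ref{kbound}), $K$ is a bounded,
positive semidefinite kernel whose columns are zero modes.

\subsection{Stationary zero modes}
\label{sect:modes}

We need two facts, both of which compare a boundary with a volume.

\medskip
\no{\it (a) Let $w$ be stationary, with $|\db w|\le M|w|$ and $\langle\max_{Q_0}|w|\rangle<\infty$. Then almost surely either
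$w\equiv0$ or $w$ has no zeros.}

By the Borel--Cantelli lemma $w$ grows at most polynomially. If $w(z_0)\ne0$, the similarity principle on $B_{2R}(z_0)$ and Jensen's
formula bound the number of zeros in $B_R(z_0)$ by $O(R)$. The squares which contain a zero have therefore vanishing density.
By the ergodic theorem there are almost surely none.

\medskip
\no{\it (b) Let $f,g$ be jointly stationary zero modes, bounded by a constant. If $\phi_{ff}$ or $\phi_{fg}$ is bounded, then $f$ and $g$
are almost surely linearly dependent over $\mathbb{R}$.}

Suppose that they are independent. By (a), $f\cos\vartheta+g\sin\vartheta$ has no zeros for rational $\vartheta$. Since zeros survive
perturbations, this holds for all $\vartheta$. Thus $\im(f^*g)$ never vanishes, and
\[
d\phi_{ff}\wedge d\phi_{fg}=-|f|^2\,\im(f^*g)\,d^2z
\]
has a fixed sign. By the ergodic theorem its integral over $B_R$ grows like $R^2$. By Stokes' theorem it is $O(R)$, because one
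stream function is bounded and the other has a bounded gradient. This is a contradiction.

\medskip
Now let ${\cal R}$ be the real Hilbert space with reproducing kernel $K$. Its elements are bounded zero modes, and for an orthonormal
basis $(f_i)$ we have $K(y,x)\xi=\sum_if_i(y)\,\re[f_i(x)\xi^*]$. With independent standard Gaussian variables $\gamma_i$, the series
\beq
f_\gamma=\sum_i\gamma_if_i
\label{gauss}
\eeq
converges locally in $L^2$, and hence locally uniformly. Its distribution depends only on $K$, so it is a stationary zero mode to which
(a) applies. Every element of ${\cal R}$ lies in the support of this Gaussian measure. If a nonzero element had a zero, then
$f_\gamma$ would have one with positive probability. Therefore the nonzero elements of ${\cal R}$ have no zeros.
Evaluation at any point is injective on ${\cal R}$, and $\dim{\cal R}\le2$.

\subsection{Distant sources}

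Next we show that each $f\in{\cal R}$ can be created by a single distant source.

\medskip
\no{\it (c) Almost surely, every $f\in{\cal R}$ is a locally uniform limit of $G^+(\cdot,x_n)\xi_n$ or of $G^-(\cdot,x_n)\xi_n$,
for some $x_n\to\infty$ and $\xi_n\in\mathbb{C}$.}

For lattice points with $|x|\ge2$ define
\[
\Omega(x)=\max_{|\xi|=1}\int_{B_1}\left|\im\big[(G^+(y,x)\xi)^*\,G^-(y,x)\xi\big]\right|d^2y \ .
\]
Fix $\xi$ and choose $x$ uniformly among the lattice points in $B_R$. As $R\to\infty$, every limiting distribution of the pair
$G^\pm(\cdot,x)\xi$ describes two bounded, jointly stationary zero modes. By Eq. (\ref{product}) their mixed stream function is bounded,
so they are linearly dependent by (b). A quadratic form in $\xi$ is controlled by its values at three fixed vectors. It follows
that the average of $\langle\Omega(x)\rangle$ over $B_R$ tends to zero. Along a subsequence of radii, the average of $\Omega$ then tends to zero almost surely.

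By the ergodic theorem, the smallest nonzero eigenvalue of $K(x,x)$ is bounded away from zero on a set of lattice points of positive
density. In this set we can thus choose $x_n\to\infty$ with $\Omega(x_n)\to0$. For a nonzero $f\in{\cal R}$ we solve
$K(x_n,x_n)\xi_n=f(x_n)$ with bounded $\xi_n$. Since evaluation is injective, $K(\cdot,x_n)\xi_n=f$.

Along a subsequence, $G^\pm(\cdot,x_n)\xi_n$ converge to zero modes $U^\pm$ with $U^+-U^-=f$ and with $\im[(U^+)^*U^-]=0$ on $B_1$.
The ratio $U^+/f$ is then real on $B_1$, and by Eq. (\ref{ratio}) it is a constant $c$. By the similarity principle, $U^+=cf$ and
$U^-=(c-1)f$ on the whole plane. One of the two coefficients is nonzero, and rescaling $\xi_n$ proves (c).

\subsection{Bound on the current}

The currents through the segment from $a$ to $b$ form the real symmetric matrix
\[
J_{ij}(a,b)=\int_a^b\im(f_if_j\,dz) \ .
\]
We claim that all its eigenvalues lie in $(-1,1)$, however long the segment is. Since $J$ is continuous and $J(a,a)=0$, it suffices to
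exclude an eigenvalue $\lambda=\pm1$.

Let $f\in{\cal R}$ correspond to such an eigenvector. We place on the segment the source $\nu$ defined by $d\nu^*=if(z)\,dz$.
Then $K\nu=\sum_if_i\,\re\int f_i\,d\nu^*=-\lambda f$, so that
\beq
U:=G^+\nu \ , \qquad G^-\nu=U+\lambda f \ .
\label{two}
\eeq
The function
\[
\ell(z)=\frac{1}{2\pi i}\log\frac{z-b}{z-a} \ ,
\]
with its cut on the segment, satisfies $2f\db\ell=\nu^*$. Hence $2\db(U-f\ell)=im(U^*-f^*\ell)$. By Eq. (\ref{result1}) the right-hand side
has at most logarithmic singularities, so $U-f\ell$ lies in $W^{1,p}_{\rm loc}$ and is continuous across the segment.
Since $f$ has no zeros, the function
\[
Y=e^{2\pi iU/f}=\frac{z-b}{z-a}\,e^{2\pi i(U-f\ell)/f}
\]
is continuous except for a simple pole at $a$. From Eq. (\ref{ratio}) we get
\[
|\db Y|\le M|Y|\,\big|\log|Y|\big|\le M\max(1,|Y|)\,|Y-1| \ .
\]
Thus the similarity principle applies to $Y-1$ away from $a$. We choose a disk $B$ which contains the segment, with $Y\ne1$ on
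$\partial B$. The argument principle gives
\beq
\wind(Y-1)\ge-1 \ .
\label{lower}
\eeq

On the other hand, the entire function $e^{2\pi iw}-1$ has simple zeros exactly at the integers, and $\wind(f)=0$. Applying the argument
principle to the closed curve $w=U/f$, we find
\beq
\wind(Y-1)=\sum_{n\in\mathbb{Z}}\wind(U-nf) \ .
\label{sum}
\eeq
By (c) and Eq. (\ref{two}), each $U-nf$ is a limit of functions $G^\pm\nu+G^\pm(\cdot,x)\xi$ with $x$ far outside $B$, for one of the two signs.
According to Eq. (\ref{winding}), no term of the sum is positive. The terms $n=0$ and $n=-\lambda$ belong to $G^+\nu$ and $G^-\nu$,
so each of them is at most $-1$. The sum is therefore at most $-2$, in contradiction to Eq. (\ref{lower}). This proves the claim.

It follows that the stream function of the zero mode (\ref{gauss}) has an oscillation of at most $\sum_i\gamma_i^2$. It is not constant.
Subtracting its infimum and dividing by its oscillation, we obtain a front.

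\section{Absence of infinite domain walls}
\label{sect:nowall}

To complete the proof of (II) we assume that the independent random gap (\ref{gap}) admits a front $\phi$, and derive a contradiction.

\subsection{Uniqueness}

The gradient of a front is bounded by a constant, and $|\db\partial\phi|\le M|\partial\phi|$. By (a) there are no critical points.
Thus $f=\pm\sqrt{2i\partial\phi}$, with an independent fair sign, is a bounded stationary zero mode with a bounded stream function.

Given two fronts, we couple them independently at fixed $v$. By (b) their zero modes are proportional, and by the normalization the
fronts agree. Applied to two copies of the same front, this shows that $\phi=\phi(v;x)$ is a measurable function of $v$. It is the only front.
Eq. (\ref{front}) and the ensemble (\ref{gap}) are invariant under lattice translations and under reflections in the two axes, so
$\phi$ is covariant under these maps.

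\subsection{Monotonicity}
\label{sect:monotone}

Let $\tilde v$ be an independent copy of $v$. For a set $S$ of sites, let $v^S$ be equal to $\tilde v$ on $S$ and to $v$ elsewhere.
We claim that almost surely
\beq
\tilde v_j>v_j \quad\Longrightarrow\quad \phi(v^{\{j\}};x)\le\phi(v;x) \ \ {\rm for\ all}\ x \ .
\label{monotone}
\eeq
In a disk with fixed boundary values this is the comparison principle. On the plane we must exclude that a local change acts
through the behavior at infinity. This is possible because the boundary of a large disk holds too little information to record
a positive density of changes.

\medskip
\no{\it Choice of sites.} Suppose that Eq. (\ref{monotone}) fails. Then there are a point $y$ and numbers $\epsilon,c,\theta>0$
such that, with probability at least $4\theta$,
\beq
\tilde v_j>v_j \ , \qquad \phi(v^{\{j\}};j+y)>\phi(v;j+y)+6\epsilon \ , \qquad
|\nabla\phi(v;\cdot)|\ge c \ \ {\rm on}\ j+{\rm supp}\,u \ .
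\label{bad}
\eeq
Since $\phi$ is measurable, there is a function $F_0(v)$, depending only on the $v_i$ with $|i|\le r$ for some $r\ge1$, whose translates satisfy
\beq
{\rm Prob}\big(|F_j(v)-\phi(v;j+y)|>\epsilon\big)\le\theta/100 \ .
\label{local}
\eeq
Let $\Lambda=\mathbb{Z}^2\cap B_{L/2}$ and $n=|\Lambda|$. We mark each lattice site independently with a small probability $p$.
Let $S$ be the set of marked $j\in\Lambda$ which satisfy Eq. (\ref{bad}), have no other marked site within distance $r$, and obey
\beq
F_j(v^{\{j\}})>\phi(v;j+y)+5\epsilon \ .
\label{detect}
\eeq
For small $p$, each site of $\Lambda$ belongs to $S$ with probability at least $2\theta p$. By the ergodic theorem,
$|S|\ge\theta pn$ with a probability that tends to 1 as $L\to\infty$.

\medskip
\no{\it Stability of the front.} Let $\phi_\beta(v;\cdot)$ be the solution of Eq. (\ref{front}) in $B_L$ with boundary values $\beta$,
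where $\beta$ is the restriction of some realization of $\phi$. It is unique by comparison. It exists by the Leray--Schauder theorem,
with a priori bounds from the linear theory with bounded drift \cite{gt}.

Let $\phi'$ be the solution for $v^S$ with the boundary values of $\phi=\phi(v;\cdot)$. The new gap is not smaller than the old one.
It exceeds it by at most $2M$, and only at points where $|\nabla\phi|\ge c$. For $\kappa=4M/c$ the function
$\Psi(t)=(e^{\kappa t}-1)/(e^\kappa-1)$ satisfies $\Psi(t)\le t$ on $[0,1]$ and
\[
\Delta\Psi(\phi)=\big(2m+\kappa|\nabla\phi|\big)\,|\nabla\Psi(\phi)| \ .
\]
Hence $\Psi(\phi)$ is a subsolution and $\phi$ is a supersolution for the new gap, and
\beq
\Psi(\phi)\le\phi'\le\phi \ .
\label{barrier}
\eeq
Now move the origin to a uniformly chosen site of $\Lambda$, and let $p\to0$ and $L\to\infty$ along any sequence. Every limiting
distribution of $(v,\phi,\phi')$ is stationary, and the limit of $\phi'$ solves Eq. (\ref{front}) with the unchanged gap.
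By Eq. (\ref{barrier}) its infimum is 0 and its supremum is 1. It is therefore a front, and equal to $\phi$ by uniqueness.
So for all small $p$ and large $L$, the expected fraction of sites $j\in\Lambda$ with
\beq
\phi'(j+y)<\phi(j+y)-\epsilon
\label{drop}
\eeq
is below $\theta/100$.

\medskip
\no{\it Counting.} The boundary values of fronts lie in $[0,1]$ and are uniformly Lipschitz. Hence there is a fixed list of at most
$e^{CL}$ such functions $\beta$ which approximates all of them within $\epsilon$, with $C$ depending on $\epsilon$ and $M$. For each of them we define
\[
T_\beta(v)=\{j\in\Lambda:\ F_j(v)>\phi_\beta(v;j+y)+3\epsilon\} \ .
\]
If $\beta$ approximates the boundary values of $\phi$, then $|\phi_\beta(v^S;\cdot)-\phi'|\le\epsilon$ by comparison.
For $j\in S$ we have $F_j(v^S)=F_j(v^{\{j\}})$. Eqs. (\ref{detect}) and (\ref{barrier}) therefore give $S\subset T_\beta(v^S)$.

Conversely, a site in $T_\beta(v^S)$ must lie within distance $r$ of $S$, or be exceptional in the sense of Eq. (\ref{local}),
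or satisfy Eq. (\ref{drop}). We fix $p$ so small that the expected fraction of such sites is at most $\theta/20$ for large $L$.
By Markov's inequality, with probability at least $1/3$ there are then a listed $\beta$ and a set $S$ of marked sites with
\beq
|S|\ge\theta pn \ , \qquad S\subset T_\beta(v^S) \ , \qquad |T_\beta(v^S)|\le\theta n/10 \ .
\label{event}
\eeq

We now bound the same probability from above. For a deterministic set $S$, the field $v^S$ has the distribution of $v$ and is
independent of the marks. Summation over $\beta$ and $S$ gives the bound
\[
\sum_\beta\sum_{|S|\ge\theta pn}p^{|S|}\,{\rm Prob}\Big(S\subset T_\beta(v),\ |T_\beta(v)|\le\frac{\theta n}{10}\Big)
\le e^{CL}\sum_{k\ge\theta pn}\frac{(\theta pn/10)^k}{k!}
\le e^{CL}\sum_{k\ge\theta pn}\left(\frac{e}{10}\right)^k .
\]
Since $n$ grows like $L^2$, this tends to zero. The contradiction proves Eq. (\ref{monotone}).

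\subsection{Percolation}

The theorem of Ref. \cite{gkr} concerns a distribution of occupied and vacant sites on $\mathbb{Z}^2$ with the following properties.
It is invariant and ergodic under each of the two lattice translations, it is invariant under the axis reflections, and increasing
events are positively correlated. The theorem states that if an infinite occupied cluster occurs, then almost surely all vacant
clusters are finite, even when diagonal neighbors are counted as connected.

We call a site $j$ occupied if $\max_{Q_j}\phi\ge1-\epsilon_0$. By Harnack's inequality for $1-\phi$, we can choose $\epsilon_0>0$ such that
$\phi>1/2$ throughout every occupied square. The occupation variables are covariant functions of independent variables, which gives
the required invariance and ergodicity. By Eq. (\ref{monotone}), the indicator of an increasing event is almost surely nonincreasing
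in each $v_j$. Such indicators are positively correlated by Harris' argument \cite{harris60}: if the $v_j$ are revealed one at a time,
the increments of the two conditional expectations are both nonincreasing in the new variable, so each step adds a nonnegative
amount to the covariance. Hence the theorem applies.

The open sets $\{\phi>1-\epsilon_0\}$ and $\{\phi<1/2\}$ are not empty. By the maximum principle all their components are unbounded.
The squares which meet a component of the first set belong to an infinite occupied cluster. Those which meet a component of the second set
belong to an infinite vacant cluster. This contradicts the theorem.

Therefore no front exists. By Sect. \ref{sect:wall} we have $K\to0$, uniformly in $m_0$ and in the distribution of the $v_j$.
With Eq. (\ref{reduction}) this proves (II).

\section{Diffusion coefficient and conductivity}
\label{sect:transport}

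We can now compare the exact two-particle Green's function with the propagator $\eta/(\delta+Dq^2)$ of the WLA
(cf. Table \ref{table}). In real space the latter diverges like $\log(1/\delta)$ at any fixed distance, whereas (I) gives
$\Pi_\delta(r)\le CM^2$ for $|r|>1/M$. In momentum space the Fourier transform of $\Pi_\delta$, with the cutoff of Eq. (\ref{residue}),
is bounded by $\rho_\delta/\delta$. By (II) this is $o(1/\delta)$ for all $q$. The same bound holds for every component of the
ladder correlation $\langle G_{ab}(y,x)G^*_{cd}(y,x)\rangle$ and of the crossed correlation
$\langle G_{ab}(y,x)G^*_{cd}(x,y)\rangle$, by the Cauchy--Schwarz inequality. Thus neither channel has a diffusion pole with a nonzero residue.

\begin{table}[b]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline limit $\delta,E\to0$ & WLA with $\eta>0$ \cite{zs} & any bounded gap & independent random gap \\
\hline $\Pi_\delta(r)$ at fixed $r$ & $\propto\log(1/\delta)$ & bounded & bounded \\
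\hline residue $\rho_\delta$ & nonzero & $\le CM$ & $0$ \\
\hline DOS $N(E)/2E$ & nonzero & $\le CM$ & $0$ \\
\hline
\end{tabular}
\caption{Random gap at the node: the WLA and the exact results (I) and (II).}
\label{table}
\end{center}
\end{table}

The density--density Kubo formula of Ref. \cite{zs}, taken at $\omega=i\delta$ and averaged over both directions, reads
\beq
\sigma_\delta=\frac{e^2}{h}\,\frac{\delta^2}{4}\int|r|^2\Pi_\delta\,d^2r=\frac{e^2}{h}\,\rho_\delta D_\delta \ , \qquad
D_\delta=\frac{\delta}{4}\,\frac{\int|r|^2\Pi_\delta\,d^2r}{\int\Pi_\delta\,d^2r} \ .
\label{einstein}
\eeq
The integrals run over $|r|>1/M$. By (I), the omitted region would change $\sigma_\delta$ only by $O(\delta^2)$.
For an independent random gap we obtain
\beq
\lim_{\delta\to0}\frac{\sigma_\delta}{D_\delta}=0 \ .
\eeq
A bounded diffusion coefficient thus forces the conductivity to vanish. A nonzero conductivity, such as $e^2/\pi h$, requires
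$D_\delta\to\infty$, which means that the spreading is faster than diffusive.

There is also a quantitative statement which needs no independence. Among all functions with $0\le\Pi\le CM^2$ and a given integral,
the second moment is smallest for a constant on a disk. Hence $\int|r|^2\Pi_\delta\ge(\int\Pi_\delta)^2/CM^2$, or
\beq
\rho_\delta\le CM\sqrt{h\sigma_\delta/e^2} \ .
\eeq
If the mean square displacement $4D_\delta/\delta$ stays below a constant $l^2$, the same inequality and Eq. (\ref{reduction}) give
$N(E)\le CM^2l^2E^2$. This confirms the expectation of Ref. \cite{bsz} that the DOS vanishes at the node in the localized phases.

\section{Discussion}
\label{sect:discussion}

The order parameter of the chiral symmetry in Refs. \cite{zs,ziegler98} is the difference between the retarded and the advanced
Green's function. According to (II) it vanishes at the node. The SCBA misses the constraint (\ref{winding}), which holds for each
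realization of the gap. This constraint extends a known observation, namely that a closed domain wall without vortices has no
state at zero energy because of its Berry phase $\pi$ \cite{bardarson10}. Statement (I) shows that no arrangement of
walls, however dense, can produce a resonance at the node. Its order of magnitude is optimal: the chiral mode of the straight wall
$m=M\,{\rm sgn}\,x_1$ contributes $(ME/\pi)e^{-2M|x_1|}$ states per unit area in $[-E,E]$.

The argument principle requires a single Dirac species and the local operator (\ref{ham}). There is thus no conflict with the thermal
metal of lattice models \cite{medvedyeva10}, or of models with several species or with vortices \cite{bsz}. For the ensembles (\ref{gap}),
however, no disorder strength leads to a phase with a nonzero DOS, so the scenario of Refs. \cite{pan21,usoltcev26} is not realized in them.
A scalar potential or a nonzero Fermi energy destroys the real structure. Our results therefore say nothing about the other cases
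treated in Ref. \cite{zs}, or about the V-shaped conductivity away from the node.

Some questions remain open. The proof of (II) uses compactness and gives no rate for the vanishing of the DOS. It does not determine
the value of the conductivity at the transition. The gap must be bounded, so a Gaussian distribution is covered only after truncation
at an arbitrary level, and white noise is not covered. Finally, Sect. \ref{sect:wall} uses only stationarity and ergodicity, while
independence enters in Sect. \ref{sect:nowall}. There are stationary percolation processes in which infinite occupied and vacant clusters
coexist \cite{haggstrom09}. This suggests, although we have not proved it, that a suitably correlated gap could have a nonzero DOS at the node.

\section{Conclusions}

At the spectral node, the Green's function of 2D Dirac fermions obeys a pointwise bound which depends on the gap profile only through
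its maximum. For a bounded independent random gap the retarded and the advanced Green's function coincide in the limit of vanishing broadening.
The DOS and the residue of the diffusion pole are then zero, at every disorder strength and for every average gap. This replaces the
result of the ladder approximation at the node by an exact one. Any nonzero conductivity at the node must come from superdiffusive
transport.

\end{document}
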